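\documentclass{amsart}
\usepackage{amssymb, amsmath, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\D}{{\Delta}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\leg}[2]{\bigl(\frac{#1}{#2}\bigr)}

\begin{document}
\title[A short classification of regular ternary triangular forms]{A short proof of the classification of regular ternary triangular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $T_x=x(x+1)/2$. A polynomial $aT_x+bT_y+cT_z$ with positive integer coefficients is regular if the local-global principle holds for its representations of positive integers. Kim and Oh showed, with the help of computer searches, that exactly $49$ primitive polynomials of this kind are regular. We give a short proof of their theorem which requires no computer search.
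\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a positive definite integral quadratic form. A positive integer $N$ is \emph{locally represented} by $f$ if the equation $f=N$ can be solved in the ring $\z_p$ of $p$-adic integers for each prime $p$. Following Dickson \cite{D}, one calls $f$ \emph{regular} if this always guarantees a solution in $\z$. Among primitive ternary forms, the $102$ diagonal regular ones were listed by Jones and Pall \cite{JP}, and Watson \cite{W} showed that the regular ones fall into finitely many classes. Jagy, Kaplansky and Schiemann \cite{JKS} reduced the possibilities to $913$ classes and left $22$ of them undecided. Oh \cite{O} settled eight of these, and Lemke Oliver \cite{L} settled the rest under the Generalized Riemann Hypothesis.

The same question can be asked about the triangular numbers $T_x=x(x+1)/2$, where $x\in\z$. A \emph{ternary triangular form} is a polynomial
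$$
\D(a,b,c)=aT_x+bT_y+cT_z
$$
with positive integers $a,b,c$. It is \emph{regular} if every positive integer that it represents over all the rings $\z_p$ is also represented over $\z$. The oldest examples are $\D(1,1,1)$, due to Gauss, and the six other forms that represent all positive integers, due to Liouville. Chan and Oh \cite{CO} proved that the primitive regular ternary triangular forms are finite in number, and Chan and Ricci \cite{CR} extended this to complete quadratic polynomials of a fixed conductor. Kim and Oh \cite{KO} then proved that the number is $49$. Later work \cite{HK,K2} treats polygonal numbers of higher order. We know of no other proof of the classification.

The proof in \cite{KO} first passes to \emph{stable} forms by Watson transformations. It bounds the number of anisotropic primes of a stable form in four successive stages, and then bounds the coefficients. Computer searches are used to find the stable forms and to exclude the primes from $11$ to $131$ as divisors of the other forms' coefficients. Five of the $49$ forms need separate arguments involving genera with several classes, three of them involving spinor genera.

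In this article we keep the reduction to stable forms and replace the bounds, the searches and the treatment of these five forms. Put $s=a+b+c$. Regularity is a statement about the representation by $ax^2+by^2+cz^2$ of the integers $8n+s$ with $n>0$. Our main observation (Lemma \ref{key}) is that, for a stable form that is anisotropic at some odd prime, it extends to negative $n$. Hence \emph{no positive integer less than $s$ and congruent to $s$ modulo $8$ is locally represented}. We may therefore test the form on fixed integers such as $1,2,4,8$ and small primes, instead of on integers that depend on the unknown coefficients. Together with one application of inclusion-exclusion, this shows that $s\le 8$ or $s\in\{11,13,14,23\}$, and the stable forms can be read off. The same observation disposes of the large primes in the unstable case. What is left is to reject $21$ explicit forms, each of which misses an integer not exceeding $54$. For the five special forms, we start from a \emph{primitive} representation by a form of class number one and modify it by elementary identities. Primitivity avoids the exceptional square classes for which spinor genera were needed.

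Besides basic facts on quadratic forms, for which we refer to \cite{OM}, we use one tabulated fact, which is also used in \cite{KO}: certain small diagonal forms have class number one. It is stated as (H) in Section 2.

All triangular forms below are ternary and \emph{primitive}, that is, $\gcd(a,b,c)=1$. Forms that differ by a permutation of the coefficients are counted once. The \emph{discriminant} of $\D(a,b,c)$ is $abc$. We write $\leg{\cdot}{p}$ for the Legendre symbol and set $\ord_p0=\infty$.

\section{Preliminaries}

For a triangular form $\D=\D(a,b,c)$, we always write
$$
Q(x,y,z)=ax^2+by^2+cz^2\quad\text{and}\quad s=a+b+c .
$$
An \emph{odd value} of $Q$ is an integer $Q(x,y,z)$ with $x,y,z$ odd. The least odd value is $s$. A positive integer $N$ is \emph{admissible} if $N\equiv s\Mod 8$ and $Q$ represents $N$ over $\z_p$ for every odd prime $p$.

Since $8T_x+1=(2x+1)^2$, the form $\D$ represents $n$ if and only if $8n+s$ is an odd value of $Q$. There is no obstruction over $\z_2$. Indeed, if $a$ is odd and $N\equiv s\Mod 8$, then $(N-b-c)/a\equiv1\Mod 8$, so that
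\begin{equation}\label{two}
N=Q(x,1,1)\quad\text{for some } x\in\z_2^\times .
\end{equation}
Therefore \emph{$\D$ is regular if and only if every admissible $N\ge s$ is an odd value of $Q$.}

\begin{lem}\label{local}
Let $p$ be an odd prime. Then $Q$ represents the integer $N$ over $\z_p$ in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $p\nmid a$ and $N\equiv a\Mod p$;
\item $p\nmid abN$, and here one can take $z=0$;
\item $p\nmid abc$, or $\leg{-ab}{p}=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Hensel's lemma. So does (ii), because $ax^2$ and $N-by^2$ each take $(p+1)/2$ values modulo $p$. If $p\nmid abc$, apply (ii) to $N$ or to $N-c$. If $\leg{-ab}{p}=1$, then $ax^2+by^2$ is equivalent to $xy$ over $\z_p$.
\end{proof}

At an odd prime $p$, up to a permutation of the coefficients, $\D$ has exactly one of the following four \emph{types}:
\begin{enumerate}
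\item[(S1)] $p\nmid abc$, or $p\mid c$ and $\leg{-ab}{p}=1$;
\item[(S2)] $\ord_pc=1$ and $\leg{-ab}{p}=-1$;
\item[(U1)] $p\mid b$ and $p\mid c$;
\item[(U2)] $p^2\mid c$ and $\leg{-ab}{p}=-1$.
\end{enumerate}
As in \cite{KO}, we call $\D$ \emph{stable at $p$} in the first two cases, and \emph{stable} if it is stable at all odd primes. In case (S2) we call $p$ a \emph{rigid prime} of $\D$. By Lemma \ref{local}, if $\D$ is stable at $p$, then $Q$ represents $N$ over $\z_p$ except possibly when $p$ is rigid and divides $N$.

If $\D$ is unstable at $p$, put $Q'=Q(px,y,z)$ in case (U1) and $Q'=Q(px,py,z)$ in case (U2). Write $Q'=gQ''$ with $Q''$ primitive, so that $g\in\{p,p^2\}$ in case (U1) and $g=p^2$ in case (U2). The \emph{Watson transform} $\lambda_p\D$ is the triangular form with the same coefficients as $Q''$. Its discriminant is smaller than that of $\D$. The next lemma is \cite[Lemma 3.3]{CO} and \cite[Lemma 2.2]{KO}. We include the proof.

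\begin{lem}\label{descent}
If $\D$ is regular and unstable at $p$, then $\lambda_p\D$ is regular.
\end{lem}

\begin{proof}
Let $N\ge Q''(1,1,1)$ be admissible for $\lambda_p\D$. Since $p^2\equiv1\Mod 8$, the integer $gN$ is admissible for $\D$, and $gN\ge Q'(1,1,1)\ge s$. Hence $gN=Q(x,y,z)$ with $x,y,z$ odd. Reduction modulo $p$ shows that $p\mid x$ in case (U1), and that $p\mid x$ and $p\mid y$ in case (U2). So $gN$ is an odd value of $Q'$, and $N$ is an odd value of $Q''$.
\end{proof}

The map $\lambda_p$ multiplies each coefficient by a power of $p$, and each of $ab,ac,bc$ by an even power of $p$. So at any other odd prime it changes neither the orders of the coefficients nor the type. It follows that the transformations at different primes commute, each coefficient being kept in its place. Applying them as long as possible, we reach a well-defined stable form, which we call the \emph{base} of $\D$. The base of a regular form is regular, and a rigid prime of a form is a rigid prime of its base.

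The following observation is the source of all our bounds.

\begin{lem}\label{key}
If $\D$ is regular and has a rigid prime, then no positive integer less than $s$ is admissible.
\end{lem}

\begin{proof}
Let $p$ be rigid, with $p\mid c$. If $p^2\mid Q(x,y,z)$, then $p$ divides $x$ and $y$ because $\leg{-ab}{p}=-1$, and then $p\mid z$ because $\ord_pc=1$. Now let $k$ be admissible. For large $j$, the integer $p^{2j}k$ is admissible and exceeds $s$, so it equals $Q(x,y,z)$ with $x,y,z$ odd. By what we have just seen, $p^j$ divides $x$, $y$ and $z$. Thus $k$ is an odd value of $Q$, and $k\ge s$.
\end{proof}

\begin{rmk}
The conclusion does not hold for all regular forms. For example, $7$ is admissible for $\D(1,3,27)$. See the introduction of \cite{K2}.
\end{rmk}

To prove regularity we need the following fact. It can be read from the tables of Jones and Pall \cite{JP}, or from the complete list of one-class genera \cite{LK}.
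\begin{enumerate}
\item[(H)] \emph{For each of the $44$ triples $(a,b,c)$ without an asterisk in Table \ref{all}, the quadratic form $ax^2+by^2+cz^2$ has class number one.}
\end{enumerate}
We use it through a standard principle (compare \cite[102:5]{OM}).

\begin{lem}\label{genus}
Suppose that $Q$ has class number one. Let $N$ be a positive integer, and for each prime $p$ let $v_p\in\z_p^3$ satisfy $Q(v_p)=N$. Then there is a vector $v\in\z^3$ with $Q(v)=N$ such that $p\nmid v$ whenever $p\nmid v_p$.
\end{lem}

\begin{proof}
The Hasse--Minkowski theorem gives $w\in\q^3$ with $Q(w)=N$. For each of the finitely many $p$ such that $w$ is not a primitive vector of $\z_p^3$, Witt's theorem gives an isometry $\sigma_p$ of $\q_p^3$ with $\sigma_pv_p=w$. Consider the lattice whose completion is $\sigma_p\z_p^3$ at these primes and $\z_p^3$ at all others. It contains $w$, and it lies in the genus of $\z^3$. Let $v$ be the image of $w$ under an isometry from this lattice onto $\z^3$.
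\end{proof}

\section{Stable regular ternary triangular forms}

In this section we determine the stable regular forms. In the first three lemmas, $\D=\D(a,b,c)$ denotes a stable regular form with $s>8$. For an odd prime $p$, put $k_p=p$ if $s$ is odd and $k_p=2p$ if $s$ is even. We say that $p$ is \emph{forced} if
$$
k_p<s\quad\text{and}\quad k_p\equiv s\Mod 8 .
$$

\begin{lem}\label{forced}
Every positive integer $k<s$ with $k\equiv s\Mod 8$ is divisible by a rigid prime. In particular, $s\equiv3,5,6$ or $7\Mod 8$. Every forced prime $p$ is rigid, and if $e$ is the coefficient divisible by $p$, then $e/k_p$ is a nonsquare modulo $p$.
\end{lem}

\begin{proof}
Suppose that there is no rigid prime, and let $a\le b\le c$. Then $\D$ represents all positive integers. Since it represents $1$ and $2$, we have $a=1$ and $b\le 2$. Since $T_x+T_y$ misses $5$ and $T_x+2T_y$ misses $4$, we get $s\le7$, a contradiction.

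Hence Lemma \ref{key} applies, and it gives the first assertion. The second follows on taking $k=1,2,4,8$. If $p$ is forced, then $k_p$ is not admissible, but it is represented at all odd primes other than $p$. So it is not represented over $\z_p$. Thus $p$ is rigid, and the unit $k_p/e$ is not a square in $\z_p$.
\end{proof}

\begin{lem}\label{sieve}
We have $s\le160$.
\end{lem}

\begin{proof}
Let $P$ be the product of the rigid primes, and let $t$ be their number. For $d\mid P$, the number of multiples $k$ of $d$ with $0<k<s$ and $k\equiv s\Mod 8$ differs from $s/(8d)$ by at most $1$. By Lemma \ref{forced} and inclusion-exclusion,
$$
0\ge\frac s8\prod_{p\mid P}\Bigl(1-\frac1p\Bigr)-2^t,
\qquad\text{that is,}\qquad
s\le 8\prod_{p\mid P}\frac{2p}{p-1}.
$$
Since $P\le abc\le(s/3)^3$, we obtain
\begin{equation}\label{product}
\prod_{p\mid P}h(p)\le\Bigl(\frac83\Bigr)^3<19,
\qquad\text{where } h(p)=\frac{(p-1)^3}{8p^2}.
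\end{equation}
As $h(p)>(p-3)/8$, we have $h(p)>1$ for $p\ge11$ and $h(p)>6$ for $p\ge53$. The remaining values $h(3)=\frac19$, $h(5)=\frac8{25}$ and $h(7)=\frac{27}{49}$ are less than $1$, and their product exceeds $\frac1{52}$. If $s>160$, then the following primes are forced:
$$
\begin{array}{c|c|c|c|c}
s\bmod 8&3&5&6&7\\ \hline
p&59,67,83,107&53,61,101,109&59,67,71,79&71,79,103,127
\end{array}
$$
So the product in \eqref{product} exceeds $6^4/52>19$, a contradiction.
\end{proof}

Comparing a sieve bound with the discriminant is also a step in \cite{CO,KO}, and primes in a fixed class modulo $8$ serve as test integers in \cite{K1}. Here Lemma \ref{key} tells us that \emph{all} the small primes in the relevant class divide $P$, so that one comparison is enough.

\begin{lem}\label{five}
The triple $(a,b,c)$ is one of
$$
(1,4,6),\quad(1,2,10),\quad(1,1,12),\quad(1,3,10),\quad(1,1,21).
$$
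\end{lem}

\begin{proof}
Let $p$ be forced. By Lemma \ref{forced}, the coefficient divisible by $p$ is at least
$$
w(p)=\begin{cases}
3p&\text{if } p\equiv7\Mod 8,\\
2p&\text{if } p\not\equiv7\Mod 8\text{ and $s$ is odd},\\
p&\text{otherwise}.
\end{cases}
$$
In the first case we have used that $2$ is a square modulo $p$. The forced primes are congruent modulo $4$, so a product of two or more forced primes greater than $3$ is at least three times their sum; the smallest cases are $5\cdot13$ and $7\cdot11$. Therefore
\begin{equation}\label{sum}
s\ge\sum_{p>3\text{ forced}}w(p).
\end{equation}
In each row below, we apply \eqref{sum} repeatedly. Each lower bound for $s$ shows that the next prime is forced.
$$
\begin{array}{c|c|l|l}
s\bmod 8&\text{assumption}&\text{forced primes}&\text{lower bounds for } s\\ \hline
3&s>11&11;\ 19;\ 43;\ 59&22;\ 60;\ 146;\ 264\\
5&s>13&5,13;\ 29;\ 37&36;\ 94;\ 168\\
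6&s>38&7,11,19;\ 23;\ 31&51;\ 120;\ 213\\
7&s>23&7,23;\ 31&90;\ 183
\end{array}
$$
All four assumptions contradict Lemma \ref{sieve}. Hence
$$
s\in\{11,13,14,15,22,23,30,38\}.
$$
We go through these values, recalling that no odd prime divides two coefficients.

If $s=11$, then $3$ is forced, and the coefficient divisible by $3$ is $6$. This gives $(1,4,6)$. If $s=13$, then $5$ is forced, and the coefficient divisible by $5$ is $10$. This gives $(1,2,10)$.

If $s=14$, then $3$ is forced, and the coefficient divisible by $3$ is $3$ or $12$. This gives $(1,3,10)$, $(3,4,7)$ or $(1,1,12)$. The form $\D(3,4,7)$ is not regular, for it misses $1$ although $8+14=22$ is admissible.

If $s\in\{15,22,23\}$, then $7$ is forced, so some coefficient is at least $21$. This gives $(1,1,21)$. If $s\in\{30,38\}$, then $7$ and $11$ are forced. The only possibility is $(6,11,21)$, which is unstable at $3$.
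\end{proof}

We now treat all the forms in (H) at once. The classical identity for $x^2+3y^2$ used below serves the same purpose in \cite{KO} and \cite{S}.

\begin{lem}\label{oneclass}
Let $(a,b,c)$ be one of the $44$ triples in {\rm (H)}. Then every admissible $N$ equals $Q(x,y,z)$ with $x,y,z$ odd. If no odd prime divides both $N$ and $abc$, then one can take $\gcd(x,y,z)=1$.
\end{lem}

\begin{proof}
By \eqref{two} and Lemma \ref{genus}, we have $N=Q(x,y,z)$ with $x,y,z$ not all even. Under the additional hypothesis we may take $\gcd(x,y,z)=1$, because at each odd prime dividing $N$, Lemma \ref{local}(ii) applied to $N-c$ gives a local solution with $z=1$.

Inspection of the $44$ triples shows that
\begin{enumerate}[(i)]
\item no coefficient, and no sum of two even coefficients, is divisible by $8$;
\item two odd coefficients whose sum is divisible by $4$ are in the ratio $1:3$.
\end{enumerate}
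If $x$ were the only even entry, then $N\equiv s\Mod 8$ would give $8\mid a$. So we may suppose that exactly two entries, say $x$ and $y$, are even. Then $ax^2+by^2\equiv a+b\Mod 8$. Hence $4\mid a+b$, and $a,b$ are odd by (i). By (ii) we may assume $b=3a$. Now $x^2+3y^2\equiv4\Mod 8$, so $(x-y)/2$ is odd, and
$$
x^2+3y^2=\Bigl(\frac{x+3y}2\Bigr)^2+3\Bigl(\frac{x-y}2\Bigr)^2
$$
gives a solution in odd integers. This substitution is invertible over $\z[\frac12]$, so it creates no odd common divisor.
\end{proof}

\begin{thm}\label{stable}
The stable regular ternary triangular forms are the $17$ forms in the left column of Table \ref{all}.
\end{thm}

\begin{proof}
There are $14$ primitive triples with $s\le8$. All but $(1,3,3)$ and $(2,3,3)$ are stable. These twelve triples and the five in Lemma \ref{five}, which are also stable, make up the left column. They are regular by Lemma \ref{oneclass}.
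\end{proof}

\section{Regular ternary triangular forms}

We first find the regular forms that are unstable at exactly one prime $p$. Let $t$ be the number of rigid primes of such a form. These primes differ from $p$ and divide the discriminant of the base. By Theorem \ref{stable} they form a subset of $\{3,5\}$ or of $\{3,7\}$. Hence
\begin{equation}\label{t}
t\le2,\quad\text{and}\quad t\le1\ \text{ if } p=3 .
\end{equation}

\begin{lem}\label{twosquares}
Suppose that $\D=\D(a,p^2b,p^2c)$ is regular and is unstable only at $p$. Then $\D$ is $\D(1,9,9)$ or $\D(1,9,18)$.
\end{lem}

\begin{proof}
For $j\in\z$, the integer $N_j=s+8jp$ is represented over $\z_p$ by Lemma \ref{local}(i). A rigid prime divides at most one of any $t+1\le3$ consecutive terms $N_j$. So among any $t+1$ consecutive positive terms, one is admissible.

It follows that $\D$ represents $jp$ for some $j$ with $1\le j\le t+1$. By \eqref{t} we have $jp<p^2$, so $jp=aT_x$ for some $x>0$. Then $p\mid T_x$, whence $x\ge p-1$ and
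\begin{equation}\label{ap}
a(p-1)\le2(t+1).
\end{equation}
By \eqref{t} this gives $a\le2$, so every rigid prime divides $bc$.

Suppose that $t\ge1$. By Lemma \ref{key}, the terms $N_{-1},\dots,N_{-t-1}$ cannot all be positive. Thus $s\le8(t+1)p$, and $p(b+c)<8(t+1)$. But if $t=1$ and $q$ is the rigid prime, then $p(b+c)\ge p(q+1)\ge18$. If $t=2$, then $p(b+c)\ge5\cdot6$. Both are contradictions.

Hence $t=0$, and \eqref{ap} gives $p=3$ and $a=1$. Moreover, $\D$ represents all positive multiples of $3$. Let $b\le c$. Since $9$ is not triangular, $b=1$. Since $T_x+9T_y$ misses $18$, we have $c\le2$.
\end{proof}

\begin{lem}\label{onesquare}
Suppose that $\D=\D(a,b,p^2c)$, with $\leg{-ab}{p}=-1$, is regular and is unstable only at $p$. Then $\D$ is $\D(1,1,9)$, $\D(1,1,18)$ or $\D(1,4,9)$.
\end{lem}

\begin{proof}
Suppose that $t\ge1$. The integers
$$
k=a+b+c=Q(1,1,1/p)\quad\text{and}\quad k'=a+b+9c=Q(1,1,3/p)
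$$
are congruent to $s$ modulo $8$ and are represented at all odd primes other than $p$. By Lemma \ref{local}(ii), each is admissible unless it is divisible by $p$. Since $k<s$, Lemma \ref{key} gives $p\mid k$. We have $p\nmid a+b$ because $\leg{-ab}{p}=-1$. Hence $p\nmid c$ and $p\nmid k'$. Lemma \ref{key} now gives $k'\ge s$, so $p=3$. Thus the base $\D(a,b,c)$ has a rigid prime $q\ge5$, and the sum of its coefficients is divisible by $3$. By Theorem \ref{stable} this sum is $3$ or $6$, which is too small for $q$ to divide a coefficient.

Hence $t=0$, and $\D$ represents every positive $n$ with $p\nmid8n+s$. Call a positive integer a \emph{gap} if it is not of the form $aT_x+bT_y$. Then all gaps less than $p^2c$ are congruent modulo $p$. Taking $a\le b$, we have the following gaps:
$$
\begin{array}{l|l||l|l||l|l}
a\ge3&1,2&(a,b)=(2,3)&1,4&(a,b)=(1,1)&5,8,19\\
a=2,\ b\ne3&1,3&(a,b)=(1,3)&2,5&(a,b)=(1,4)&2,8,9\\
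a=1,\ b\ge5&2,4&(a,b)=(1,2)&11,14&&
\end{array}
$$
The three cases on the left are impossible. So are the three in the middle, for there $\leg{-ab}{3}\ne-1$ and hence $p\ge5$. In the two cases on the right, the first two gaps give $p=3$, and the third gives $9c\le19$ and $9c\le9$, respectively.
\end{proof}

If $p\nmid a$, we call $\D(a,pb,pc)$ a \emph{$p$-lift} of the primitive form $\D(pa,b,c)$. Thus a form has one $p$-lift for each coefficient that is exactly divisible by $p$.

\begin{lem}\label{lifts}
A regular form that is unstable at exactly one prime $p$ is either one of the five forms in Lemmas \ref{twosquares} and \ref{onesquare}, or it follows an arrow in a row of Table \ref{chains} belonging to $p$.
\end{lem}

\begin{table}[ht]
\caption{Successive $p$-lifts of the stable regular forms}\label{chains}
\small
$\begin{array}{|c|l|l|}
\hline
p&\text{chain of $p$-lifts}&\text{$p$-lifts of the last form, with $[n]$}\\ \hline
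3&(1,1,3)\to(1,3,3)\to(1,3,9)\to(1,3,27)&(1,3,81)\,[27]\\
 &(1,2,3)\to(1,3,6)\to(1,3,18)&(1,3,54)\,[27]\\
 &(1,2,3)\to(1,3,6)\to(2,3,9)\to(1,6,27)&(2,3,81)\,[27]\\
 &(2,2,3)\to(1,6,6)\to(2,3,18)&(1,6,54)\,[30]\\
 &(1,1,6)\to(2,3,3)\to(1,6,9)&(2,3,27)\,[54]\\
 &(1,3,4)\to(1,3,12)&(1,3,36)\,[27],\ (3,4,9)\,[6]\\
 &(1,4,6)\to(2,3,12)&(1,6,36)\,[30],\ (4,6,9)\,[3]\\
 &(1,1,12)\to(3,3,4)\to(1,9,12)&(3,4,27)\,[6]\\
 &(1,3,10)\to(1,3,30)&(1,3,90)\,[27],\ (3,9,10)\,[15]\\
 &(1,1,21)\to(3,3,7)\to(1,9,21)&(3,7,27)\,[6]\\ \hline
5&(1,1,5)\to(1,5,5)\to(1,5,25)&(1,5,125)\,[35]\\
 &(1,2,5)\to(1,5,10)&(1,5,50)\,[35],\ (2,5,25)\,[10]\\
 &(1,2,10)\to(2,5,10)&(1,10,50)\,[5],\ (2,10,25)\,[5]\\
 &(1,3,10)\to(2,5,15)&(1,10,75)\,[5],\ (3,10,25)\,[15]\\ \hline
7&(1,1,21)\to(3,7,7)&(1,21,49)\,[7]\\ \hline
\end{array}$
\end{table}

\begin{proof}
If neither of the two preceding lemmas applies to the form $\D$, then $\D$ is a $p$-lift of the regular form $\lambda_p\D$. The latter has a coefficient exactly divisible by $p$, so neither lemma applies to it either. By induction on the discriminant, $\D$ is obtained from its base by a chain of $p$-lifts, all of which are regular. Table \ref{chains} follows every chain of $p$-lifts from a form in Theorem \ref{stable} until it reaches the last column. So it suffices to show that the $21$ forms in that column are not regular.

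Each of them misses the integer $n$ in brackets, as one checks with the triangular numbers $0,1,3,6,10,15,21,28$. For instance, the largest case asks whether $2T_x+3T_y$ can be $54$ or $27$. This would require $T_x\in\{27,18,12,9\}$, which is impossible.

It remains to see that $N=8n+s$ is admissible. In every case $p\mid n$, so $N$ is represented over $\z_p$ by Lemma \ref{local}(i). Only six of the forms have another odd prime $q$ in their discriminant:
$$
\begin{array}{c|cccccc}
&(3,7,27)&(3,9,10)&(3,10,25)&(1,21,49)&(1,10,75)&(1,3,90)\\ \hline
q&7&5&3&3&3&5\\
N&85&142&158&127&3^2\cdot14&310
\end{array}
$$
Lemma \ref{local}(ii) covers the first five. In the last case, $310/90=31/9$ is a square in $\z_5$.
\end{proof}

Next we prove the regularity of the five forms with an asterisk in Table \ref{all}. The following lemma is classical. It is a case of a result of B.~W.~Jones that is also used in \cite{KO}.

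\begin{lem}\label{jones}
Let $u,v$ be multiples of $3$, not both zero. Then $u^2+2v^2=u_1^2+2v_1^2$ for some integers $u_1,v_1$ prime to $3$ with $u_1\equiv u$ and $v_1\equiv v\Mod 2$.
\end{lem}

\begin{proof}
Write $(u,v)=3^j(x,y)$, with $x,y$ not both divisible by $3$. Apply the identity
$$
9(x^2+2y^2)=(x+4y)^2+2(2x-y)^2
$$
$j$ times, each time choosing the sign of $y$ so that $3\nmid x+y$. Each step preserves the parities and makes both entries prime to $3$.
\end{proof}

\begin{prop}\label{three}
The forms $\D(1,4,9)$, $\D(1,1,18)$ and $\D(1,9,18)$ are regular.
\end{prop}

\begin{proof}
We claim that every integer $M>2$ with $M\equiv2\Mod 4$ and $\ord_3M\ne1$ can be written as
\begin{equation}\label{M}
M=x^2+y^2+z^2,\qquad x\text{ even},\quad y,z\text{ odd},\quad 3\mid z .
\end{equation}
By the three-square theorem of Legendre and Gauss, every positive integer congruent to $2$ modulo $4$ is a sum of three squares with no common factor. Exactly one of the squares is even. If $9\mid M$, apply this to $M/9$. Otherwise $3\nmid M$, and we write $M=x^2+y^2+z^2$ with $\gcd(x,y,z)=1$ and $x$ even. We are done if $3\mid yz$. If not, then $3\mid x$, and we may assume $y\equiv z\Mod 3$. Put $u=(y+z)/2$ and $v=(y-z)/2$, so that
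$$
M=2u^2+(x^2+2v^2),\qquad 3\nmid u,\quad 3\mid v .
$$
Since $\gcd(x,y,z)=1$ and $M>2$, we have $(x,v)\ne(0,0)$. Let $(x_1,v_1)$ be the pair given by Lemma \ref{jones}. Then $M=x_1^2+(u+v_1)^2+(u-v_1)^2$, and one of the odd integers $u\pm v_1$ is divisible by $3$. This proves the claim.

Let $N\ge s$ be admissible for one of the three forms. Solvability over $\z_3$ gives $\ord_3N\ne1$. For $\D(1,4,9)$, take $M=N$ in \eqref{M}. As $N\equiv6\Mod 8$, the integer $x/2$ is odd, and $N=y^2+4(x/2)^2+9(z/3)^2$. For the other two forms, take $M=N/2$. Then
$$
N=(x+y)^2+(x-y)^2+18(z/3)^2,
$$
which settles $\D(1,1,18)$. For $\D(1,9,18)$ we also have $N\not\equiv2\Mod 3$, so one of $x\pm y$ is divisible by $3$.
\end{proof}

The next proof iterates a rational isometry, as do the proofs in \cite{O} and \cite{KO}. We use a decreasing valuation in place of their eigenvector argument.

\begin{prop}\label{twoforms}
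The forms $\D(1,3,27)$ and $\D(1,6,27)$ are regular.
\end{prop}

\begin{proof}
Let $e\in\{1,2\}$, and let $N\ge28+3e$ be admissible for $\D(1,3e,27)$. If $3\mid N$, then $N/3$ is admissible for $\D(3,e,9)$. By Lemma \ref{oneclass}, $N/3=3x^2+ey^2+9z^2$ with $x,y,z$ odd, and so $N=(3x)^2+3ey^2+27z^2$.

Now let $3\nmid N$. Since $N$ is admissible for $\D(1,3e,3)$, Lemma \ref{oneclass} gives an odd solution of
\begin{equation}\label{N}
N=x^2+3ey^2+3z^2
\end{equation}
with $\gcd(x,y,z)=1$. In this solution $|x|,|y|,|z|$ are not all equal, because $N>4+3e$. We must find an odd solution with $3\mid z$.

\smallskip
\noindent\textbf{(i) $e=1$.} Suppose that there is none. By symmetry, all entries of all odd solutions are then prime to $3$. If $(x,y,z)$ is an odd solution and $d=z-x$ is divisible by $4$, then
\begin{equation}\label{move}
(x+3d/2,\ y,\ x+d/2)
\end{equation}
is again an odd solution. Its last entry $(x+z)/2$ is prime to $3$, so $x\equiv z\Mod 3$. Since we may change signs and exchange $y$ and $z$, every odd solution satisfies
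\begin{equation}\label{twelve}
y\equiv\pm x\Mod{12}\quad\text{and}\quad z\equiv\pm x\Mod{12}.
\end{equation}
Among the odd solutions with $x\equiv y\equiv z\Mod{12}$, choose one for which $\ord_2d$ is least, where $d=z-x$. Since $y$ and $z$ can be exchanged, $\ord_2d\le\ord_2(y-x)$, and our primitive solution shows that $\ord_2d$ is finite. The entries of \eqref{move} are congruent modulo $3$, hence modulo $12$ by \eqref{twelve}. The difference $y-x-3d/2$ of the first two has order $\ord_2d-1$. Exchanging the last two entries, we contradict minimality.

\smallskip
\noindent\textbf{(ii) $e=2$.} In our primitive solution, choose the sign of $z$ so that $x\equiv z\Mod 4$, and write $x=u+3v$ and $z=u-v$. Then
\begin{equation}\label{uv}
N=4u^2+6y^2+12v^2,\qquad\text{where } v\ne0\text{ or } u\ne\pm y .
\end{equation}
Among all integer solutions of \eqref{uv}, choose one for which $\ord_3v$ is least. We have $3\nmid u$. Also $y$ and $u+v$ are odd, because $N\equiv2\Mod 8$.

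Suppose that $3\mid v$. Then $3\nmid y$, for otherwise Lemma \ref{jones}, applied to $y^2+2v^2$, would lower $\ord_3v$. Choose the sign of $u$ so that $u\equiv y\Mod 3$. Then choose the sign of $v$ so that $y-u+v$ is nonzero and has $3$-adic order at most $\ord_3v$. If $v=0$ this holds by \eqref{uv}, and if $v\ne0$ it is possible because the two integers $y-u\pm v$ differ by $2v$. Write $y-u+v=3w$. Replacing $(u,y,v)$ by
$$
(u+3w,\ y-2w,\ v-w)
$$
changes $4u^2+6y^2+12v^2$ by $24w(u-y-v+3w)=0$. But $\ord_3(v-w)=\ord_3w<\ord_3v$, a contradiction.

Hence $3\nmid v$, and we may choose its sign so that $3\mid u-v$. Then $(u+3v,y,u-v)$ is the required solution of \eqref{N}.
\end{proof}

\begin{table}[ht]
\caption{The coefficients of the $49$ regular forms}\label{all}
$\begin{array}{|l|l|}
\hline
\text{stable form}&\text{unstable forms with this base}\\ \hline
(1,1,1)&(1,1,9),\ (1,9,9)\\
(1,1,2)&(1,1,18)^*,\ (1,9,18)^*\\
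(1,1,3)&(1,3,3),\ (1,3,9),\ (1,3,27)^*\\
(1,2,2)&\\
(1,1,4)&(1,4,9)^*\\
(1,2,3)&(1,3,6),\ (1,3,18),\ (2,3,9),\ (1,6,27)^*\\
(1,1,5)&(1,5,5),\ (1,5,25)\\
(1,2,4)&\\
(2,2,3)&(1,6,6),\ (2,3,18)\\
(1,1,6)&(2,3,3),\ (1,6,9)\\
(1,2,5)&(1,5,10)\\
(1,3,4)&(1,3,12)\\
(1,4,6)&(2,3,12)\\
(1,2,10)&(2,5,10)\\
(1,1,12)&(3,3,4),\ (1,9,12)\\
(1,3,10)&(1,3,30),\ (2,5,15),\ (5,6,15)\\
(1,1,21)&(3,3,7),\ (1,9,21),\ (3,7,7),\ (1,21,21),\ (3,7,63)\\ \hline
\end{array}$
\end{table}

\begin{thm}[Kim and Oh \cite{KO}]\label{main}
A primitive ternary triangular form is regular if and only if its coefficients are, up to order, one of the $49$ triples in Table \ref{all}.
\end{thm}

\begin{proof}
The forms in the table are regular by Lemma \ref{oneclass} and Propositions \ref{three} and \ref{twoforms}.

Conversely, let $\D$ be regular. If $\D$ is unstable at no more than one prime, then it is in the table by Theorem \ref{stable} and Lemma \ref{lifts}. This accounts for $17+5+24=46$ forms.

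Suppose that $\D$ is unstable at two or more primes. For each such prime $p$, apply the transformations $\lambda_q$ with $q\ne p$ as long as possible. We obtain a regular form $\D_p$ that is unstable only at $p$ and has the same base as $\D$. Its coefficients have the same $p$-adic orders as those of $\D$. Thus, keeping each coefficient in its place, we can recover $\D$ from its base and the forms $\D_p$.

In Lemma \ref{lifts}, the only bases that occur for two different primes are $\D(1,3,10)$ and $\D(1,1,21)$. For the first we have $\D_3=\D(3,1,30)$ and $\D_5=\D(5,15,2)$, so $\D=\D(15,5,6)$. For the second we have $\D_7=\D(7,7,3)$, while $\D_3$ is $\D(3,3,7)$ or $\D(1,9,21)$, up to an exchange of the first two coefficients. So $\D$ is $\D(21,21,1)$ or $\D(7,63,3)$. These are the three remaining entries of the table.
\end{proof}

\end{document}
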